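# The overtwisted orange via one generating function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda and Huang proved that a contact manifold is overtwisted if and only if it contains an overtwisted orange. We give a short proof. One explicit generating function, with one auxiliary variable, describes a Legendrian isotopy from the standard unknot to a loose sphere inside any neighbourhood of the orange.

## 1. Introduction

Throughout, "overtwisted" is meant in the sense of Borman, Eliashberg and Murphy [BEM].

**Theorem** (Honda–Huang [HH, §7.1]). *A contact manifold of dimension $2n+1\ge 3$ is overtwisted if and only if it contains an embedded overtwisted orange.*

The substance is that every neighbourhood of an orange is overtwisted.

**Previous proofs.** I know of two. Both end by applying the criterion of Casals, Murphy and Presas [CMP] to a loose Legendrian unknot.

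* Honda and Huang cut the orange into a bypass and an anti-bypass, and convert each into a pair of contact handles. They find the loose unknot using dual bypasses, Legendrian boundary sums and handleslides [HH, §§3–7].
* Del Pino and Nakamura [dPN] recently recovered the result within their quantitative theory of overtwistedness. As outlined in their introduction, they put a Legendrian arc in standard position near a two-dimensional overtwisted disk. They isotope it to its stabilized connected sum with the boundary of the disk, with a precise bound on the Shelukhin–Hofer energy. They then use this controlled isotopy to sweep out a loose unknot in higher dimensions, and recognize an orange near which it lies.

The underlying three-dimensional phenomenon is treated in [MNPS, §2]. The appendix of [CN] gives a concise construction of a loose unknot in a *large* neighbourhood of an overtwisted disk.

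**What is new.** We give the whole isotopy in closed form. It is generated by
$$S_\lambda(\rho,u;t)=2t\,g(\rho)-k(u)^2\tan t-\lambda\varepsilon^2\tan(t/\lambda),\qquad 0<\lambda\le1,$$
where $g$ is a smoothed tent function and $k$ is a flattened version of $|u|$. Comparing $S_\lambda$ with the parametrization of the orange shows that the isotopy stays close to it. For $\lambda=1$ the sphere is exactly a product over a cube whose size does not depend on $\varepsilon$, so letting $\varepsilon\to0$ gives a loose chart.

As in [dPN], the sphere is swept out by knots in dimension three. However, we need no energy estimate, standard-position argument, connected sum or lifting of isotopies. We also use none of the handle and bypass theory of [HH], which we do not reprove. Apart from the two results quoted in §2, both also used in [HH], the proof is elementary calculus.

## 2. Definitions and quoted results

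Put $m=n-1$.

**The orange** [HH, §7.1]. Take the unit ball of $\mathbb R\times\mathbb R^m$ and form the mapping torus of $(x_0,x)\mapsto(x_0,-x)$, with circle coordinate $t\in\mathbb R/\pi\mathbb Z$. Collapse the circle swept out by the pole $(1,0)$ to a point, called the *navel*. An *overtwisted orange* is an embedded copy of this space, smooth away from the navel, with the contact germ specified by the following conditions.

* **(O1)** Near the navel it is the cone
$$\{(0,\ e^{-it}x,\ re^{2it}) : x\in\mathbb R^m,\ r\ge |x|/\sqrt2\}\subset\Big(\mathbb R\times\mathbb C^m\times\mathbb C,\ dz+\sum r_j^2\,d\theta_j\Big).$$
* **(O2)** Away from the navel the contact form restricts to $H\,dt$, where $H$ vanishes exactly on the boundary. Thus the sections $\{t=\text{const}\}$ and the boundary are Legendrian.

The parameter of [HH] is $\tau=t/\pi$. That these data determine the germ is part of the definition in [HH]. It is the standard neighbourhood theorem for Legendrian foliations [Hua; Nie, Theorem I.1.2], whose proof we recall in the appendix. We may therefore work in any model satisfying (O1) and (O2).

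**Loose Legendrians** ([Mur]; we follow [CM, §2.1]). A *stabilized arc* in $(\mathbb R^3,dw-p\,dq)$ is a Legendrian arc with exactly one Reeb chord, whose front has exactly one cusp and one transverse crossing. Its *action* $a$ is the length of the chord. Let $\gamma$ be such an arc in a convex open set $B$, and let $Q=(-\delta,\delta)^m$ with $m\geq 1$. The pair
$$(B\times Q\times Q,\ \gamma\times Q\times\{0\}),\qquad\text{with contact form } dw-p\,dq-v\cdot du,$$
is a *loose chart* if $a<2\delta^2$. A connected Legendrian is *loose* if it meets some open set in a pair contactomorphic to a loose chart. Our charts will have $a/\delta^2$ arbitrarily small, so the constant is immaterial.

**The unknot.** Let $\Delta\subset\mathbb R^n$ be a smooth convex disk. Let $d$ be a smooth function on $\Delta$ that is positive inside and vanishes to first order on $\partial\Delta$. The Legendrian sphere in $J^1\mathbb R^n$ whose front consists of the graphs of $\pm d^{3/2}$ is a *flying saucer*. Flying saucers represent the standard Legendrian unknot.

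We quote two results.

**Fact A** [CMP, Theorem 1.1]. *A contact manifold of dimension at least $5$ in which the standard Legendrian unknot is loose is overtwisted.*

**Fact B** [BEM, Corollary 1.4]. *An open ball with any contact structure admits a contact embedding into any overtwisted contact manifold of the same dimension.*

## 3. A model

Smooth the function $\min(\rho,2-\rho)$ to a concave function $g\le1$ on $[0,\infty)$ with
$$g(\rho)=\rho\ \ (\rho\le\tfrac12),\qquad g(\rho)=2-\rho\ \ (\rho\ge\tfrac32),\qquad g'(1)=0>g''(1).$$
On $\mathbb R^3$ take cylindrical coordinates $(r,\theta,z)$, put $\rho=r^2$, and set
$$\beta=g'(\rho)\,dz+g(\rho)\,d\theta .$$
This is a contact form because $g'^2-gg''>0$. For $\rho\le\frac12$ it equals $dz+r^2d\theta$.

On the universal cover of $\{\rho>0\}$ put
$$Z=g'z+g\theta,\qquad P=g''z+g'\theta .$$
Then $(\rho,P,Z)$ are global coordinates and $\beta=dZ-P\,d\rho$, so the cover is $J^1(0,\infty)$. Deck transformations change $Z$ by multiples of $2\pi g(\rho)$. The Reeb flow $R_s$ of $\beta$ is $Z\mapsto Z+s$, which is $z\mapsto z+s$ near the axis.

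Our ambient space is
$$W=\mathbb R^3\times\mathbb R^m_u\times\mathbb R^m_v,\qquad \alpha=\beta-v\cdot du .$$
The diffeomorphism
$$A:\mathbb R^3\times\mathbb C^m\to W,\qquad A(y,\zeta)=\big(R_{\operatorname{Re}\zeta\cdot\operatorname{Im}\zeta}(y),\ \operatorname{Re}\zeta,\ 2\operatorname{Im}\zeta\big)$$
satisfies $A^*\alpha=\beta+\sum r_j^2d\theta_j$.

The set $E=\{(\rho,x):|x|^2\le 2g(\rho)\}$ is a smooth convex $n$-ball. For $(\rho,x)\in E$ and $t\in\mathbb R$ define
$$\varphi(\rho,x,t)=A\big((r=\sqrt\rho,\ \theta=2t,\ z=0),\ e^{-it}x\big).$$
We have $\varphi(\rho,x,t+\pi)=\varphi(\rho,-x,t)$. The induced map of the mapping torus collapses the circle $\rho=0$ and is an embedding elsewhere. Its image $\mathcal O$ satisfies (O1) because $g=r^2$ near the axis. It satisfies (O2) because
$$\varphi^*\alpha=(2g-|x|^2)\,dt .$$
So $\mathcal O$ is the overtwisted orange. For $\rho>0$, the point $\varphi(\rho,x,t)$ has jet coordinates
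$$P=2tg',\qquad Z=2tg-|x|^2\sin t\cos t,\qquad u=x\cos t,\qquad v=-2x\sin t. \tag{1}$$

Recall that a function $S(y;t)$ *generates* the Legendrian $\{(y,\partial_yS,S):\partial_tS=0\}$ in the $1$-jet space.

## 4. A knot with a small stabilization

For small $\varepsilon>0$, let $\gamma_\varepsilon\subset(\mathbb R^3,\beta)$ be the image of the Legendrian curve generated by $2tg(\rho)-\varepsilon^2\tan t$, where $|t|<\pi/2$. It is given by
$$2g(\rho)\cos^2t=\varepsilon^2,\qquad P=2tg',\qquad Z=2tg-\varepsilon^2\tan t. \tag{2}$$
This point is obtained from $(\sqrt\rho,2t,0)$ by the Reeb flow for a time of size $\varepsilon^2|\tan t|\le\sqrt2\,\varepsilon$. So $\gamma_\varepsilon$ closely follows a keyhole contour in the overtwisted disk $\{z=0,\ \rho\le2\}$, slit along the radius
$$\ell=\{\theta=\pi,\ z=0,\ 0\le\rho\le2\}.$$

**Lemma.** *Every neighbourhood of $\ell$ contains an open set $B$, which is a rectangular box in coordinates with $\beta=dw-p\,dq$, such that for all small $\varepsilon$ the intersection $\gamma_\varepsilon\cap B$ is a stabilized arc of action $O(\varepsilon)$.*

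*Proof.* **Coordinates.** Let $\vartheta\in(-\pi,\pi]$ be the angle measured from $\ell$, and put
$$\Theta=g''z+g'\vartheta,\qquad \hat z=g'z+g\vartheta-\rho\,\Theta .$$
For $\rho\le\frac12$ these are just $\vartheta$ and $z$. For each fixed $\rho>0$ they are an invertible linear function of $(\vartheta,z)$. Hence $(r,\Theta,\hat z)$ are cylindrical coordinates on the neighbourhood
$$U=\{\rho<\tfrac12\}\cup\{|\vartheta|<\pi,\ |\Theta|<\pi\}$$
of $\ell$, and $\beta=d\hat z+r^2d\Theta$. Write $X+iY=re^{i\Theta}$ and set
$$q=X+\tfrac12Y^2,\qquad p=2Y,\qquad w=\hat z+XY+\tfrac23Y^3 .$$
Then $\beta=dw-p\,dq$ and $\ell=\{0\le q\le\sqrt2,\ p=w=0\}$.

**Half of the knot.** The symmetry $t\mapsto-t$ of $\gamma_\varepsilon$ acts by $(q,p,w)\mapsto(q,-p,-w)$. So it suffices to study the half $t\le0$, along which $\rho$ runs from $\varepsilon^2/2$ to $2-\varepsilon^2/2$. Put $\psi=2t+\pi\in(0,\pi]$. Then
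$$2g(\rho)\sin^2(\psi/2)=\varepsilon^2. \tag{3}$$
Thus $\psi$ decreases from $\pi$ until $\rho=1$, and then increases back to $\pi$.

Let $\Gamma$ be the initial arc of this half, ending at the point with $\rho>\frac32$ and $\psi=\frac12$. By (3), at every point one of $\rho$, $2-\rho$ and $\psi$ is small. So as $\varepsilon\to0$, the arc $\Gamma$ converges to $\ell\cup K$ and the rest of the half converges to $K'$, where
$$K=\{\rho=2,\ z=0,\ 0\le\vartheta\le\tfrac12\},\qquad K'=\{\rho=2,\ z=0,\ \tfrac12\le\vartheta\le\pi\}.$$
In particular $\Gamma\subset U$ for small $\varepsilon$. On $\Gamma$, formula (2) becomes
$$\Theta=\psi g',\qquad \hat z=\psi\,(g-\rho g')+\varepsilon^2\cot(\psi/2). \tag{4}$$

**The function $q$ increases along $\Gamma$.** We check that its derivative is positive except at the initial point.

* For $\rho\le\frac12$ we have $X=\frac{\varepsilon}{\sqrt2}(\sec t-2\cos t)$ and $Y=-\sqrt2\,\varepsilon\sin t$. Both $X$ and $Y^2$ increase with $|t|$. At $t=0$ we have $p=w=0$, $dp/dt\ne0$, and $q$ has a nondegenerate minimum $q_0$. So the two halves meet there in an ordinary cusp of the front.
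* For $\frac12\le\rho\le\frac32$, equations (3) and (4) show that $\Theta\to0$ in $C^1$ as a function of $r$. Hence $dq/dr\to1$.
* For $\rho\ge\frac32$ we have $\Theta=-\psi$, so
$$dq=(\cos\psi+r\sin^2\psi)\,dr+r\sin\psi\,(r\cos\psi-1)\,d\psi .$$
Both $r$ and $\psi$ increase. Both coefficients are positive, because $r\cos\psi\ge\sqrt{3/2}\,\cos\frac12>1$.

The last formula, with $r=\sqrt2$ and $\psi=\vartheta$, shows that $q$ also increases along $K$. The arc $K$ is Legendrian, and $p<0$ on $K\setminus\ell$. Since $dw=p\,dq$ along $K$, we get $w<0$ on $K\setminus \ell$.

**The box.** Choose $\sigma>0$ so that the closed box $[-\sigma,\sqrt2+\sigma]\times[-\sigma,\sigma]^2$, in the coordinates $(q,p,w)$, lies in $U$ and in the given neighbourhood, and misses $K'$. Choose $q_1\in(\sqrt2,\sqrt2+\sigma)$ so close to $\sqrt2$ that $|p|,|w|<\sigma$ on $K\cap\{q\le q_1\}$. Put
$$B=(-\sigma,q_1)\times(-\sigma,\sigma)^2 .$$
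For small $\varepsilon$, the set $\gamma_\varepsilon\cap B$ consists exactly of $\Gamma\cap\{q<q_1\}$ and its mirror image. Its front is therefore a pair of graphs $w=\pm f(q)$ over $[q_0,q_1)$, joined at the cusp. Here $f(q_0)=0$. Also $f(q_1)<0$, because $\Gamma$ converges to $\ell\cup K$.

The slope $f'=p=2r\sin(\psi g')$ is positive for $\rho<1$, except at the cusp, and negative for $\rho>1$. So $f$ rises to a single maximum and then falls through zero exactly once, transversely. Thus the front has one cusp and one transverse crossing. The only Reeb chord is at $\rho=1$, where $Y=0$. By (3) and (4), its length is $2\hat z=O(\varepsilon)$. ∎

## 5. Proof of the theorem

The space $W$ is an open ball containing an orange. By Fact B, every overtwisted manifold contains an orange.

For the converse, if $n=1$ then $\mathcal O$ is an ordinary overtwisted disk. So let $n\ge2$, and let $N\subset W$ be any connected open neighbourhood of $\mathcal O$. By Fact A, it suffices to find a loose standard unknot in $N$.

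**Choices.** The set $\mathcal O$ is compact and contains $\ell\times\{0\}\times\{0\}$. So we can choose a box $B$ as in the Lemma, and $\eta\in(0,1)$, such that:

1. $B\times\{|u|\le\eta\}\times\{|v|\le\eta\}\subset N$;
2. $N$ contains every point obtained from $\mathcal O$ by translating $u$ by at most $3\eta$ and applying $R_s$ with $|s|\le3\eta$.

Let $k(u)=\chi(|u|)$, where $\chi$ is smooth and convex, $\chi=0$ on $[0,\eta]$, and $\chi(s)=s-2\eta$ for $s\ge3\eta$. Considering $|u|\le3\eta$ and $|u|\ge3\eta$ separately gives
$$|\nabla k|\le1,\qquad |u-k\nabla k|\le3\eta,\qquad k\,(1-|\nabla k|^2)\le\eta. \tag{5}$$

For $0<\varepsilon\le\eta$ and $0<\lambda\le1$, let $\Lambda_\lambda\subset J^1\big((0,\infty)\times\mathbb R^m\big)$ be generated by
$$S_\lambda(\rho,u;t)=2t\,g(\rho)-k(u)^2\tan t-\lambda\varepsilon^2\tan(t/\lambda),\qquad |t|<\lambda\pi/2 .$$
The equation $\partial_tS_\lambda=0$ reads
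$$2g(\rho)=k^2\sec^2t+\varepsilon^2\sec^2(t/\lambda). \tag{6}$$

**Step 1: each $\Lambda_\lambda$ is a flying saucer and embeds in $W$.** The function $2g-k^2-\varepsilon^2$ is concave with positive maximum. So
$$\Delta=\{(\rho,u): k(u)^2+\varepsilon^2\le2g(\rho)\}\subset(0,2)\times\mathbb R^m$$
is a smooth compact convex disk. The right side of (6) is a smooth function of $t^2$ with positive derivative, and it tends to $\infty$ as $|t|\to\lambda\pi/2$. Hence (6) is solvable exactly over $\Delta$. It determines $t^2$ as a smooth function on $\Delta$, positive inside and vanishing to first order on $\partial\Delta$.

Substituting (6) into $S_\lambda$ gives
$$Z=k^2h(t)+\lambda\varepsilon^2h(t/\lambda),\qquad h(t)=t\sec^2t-\tan t .$$
The function $h(t)/t^3$ is smooth, even and positive. So $\Lambda_\lambda$ is a flying saucer over $\Delta$, depending smoothly on $\lambda$.

Since $Z$ has the sign of $t$, the formula for $S_\lambda$ gives $|Z|\le2|t|\,g<\pi g$. The region $\{|Z|<\pi g(\rho)\}$ is disjoint from its deck translates, so it embeds in $W$. From now on we regard $\Lambda_\lambda$ as a Legendrian sphere in $W$.

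**Step 2: each $\Lambda_\lambda$ lies in $N$.** Given a solution $(\rho,u,t)$ of (6), put
$$x=k\,\nabla k\,\sec t .$$
By (5) and (6) we have $|x|^2\le2g(\rho)$, so $\varphi(\rho,x,t)$ is a point of $\mathcal O$. Compare it with our point of $\Lambda_\lambda$ using (1).

The two points have the same $\rho$, the same $P=2tg'$, and the same $v=-2k\nabla k\tan t$. Their $u$-coordinates differ by $|u-k\nabla k|\le3\eta$. By (6), both $k\sec t$ and $\varepsilon\sec(t/\lambda)$ are at most $\sqrt2$. So their $Z$-coordinates differ by at most
$$k^2(1-|\nabla k|^2)\,|\tan t|+\lambda\varepsilon^2|\tan(t/\lambda)|\le\sqrt2\,(\eta+\varepsilon)\le3\eta .$$
By condition 2, $\Lambda_\lambda\subset N$. Comparing with $\varphi(\rho,k\nabla k,0)$ in the same way shows that $N$ contains the copy of $\Delta$ in the zero section.

**Step 3: $\Lambda_1$ is the standard unknot of $N$.** Choose a convex open neighbourhood $\Delta'$ of $\Delta$ and $c>0$ such that the Darboux chart
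$$C=\{(\rho,u)\in\Delta',\ \ |P|,|v|,|Z|<c\}$$
embeds in $N$. On $\Lambda_\lambda$ we have $|t|<\lambda\pi/2$, so $P,v,Z\to0$ uniformly as $\lambda\to0$. Thus for small $\lambda$ the flying saucer $\Lambda_\lambda$ lies in $C$.

It is a standard unknot within $C$. Indeed, the contact contractions towards a point of $\Delta'$ map $C$ into itself, and they shrink any compact isotopy in $J^1\mathbb R^n$ into $C$. By Steps 1 and 2, increasing $\lambda$ to $1$ is a Legendrian isotopy in $N$.

**Step 4: $\Lambda_1$ is loose in $N$ for small $\varepsilon$.** Let $\delta=\eta/\sqrt m$ and $Q=(-\delta,\delta)^m$. For $u\in Q$ we have $k=0$, so $S_1=2tg(\rho)-\varepsilon^2\tan t$. Therefore
$$\Lambda_1\cap(B\times Q\times Q)=(\gamma_\varepsilon\cap B)\times Q\times\{0\},$$
and $B\times Q\times Q\subset N$ by condition 1. By the Lemma, $\gamma_\varepsilon\cap B$ is a stabilized arc of action $O(\varepsilon)$. Neither $B$ nor $\delta$ depends on $\varepsilon$, so for small $\varepsilon$ this is a loose chart.

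Thus the standard unknot of $N$ is loose, and $N$ is overtwisted by Fact A. ∎

## Appendix: the germ of the orange is well defined

This standard argument concerns only the definition of the orange. Suppose that two embedded copies of $\mathcal O$ satisfy (O2), and that their identification extends to a contactomorphism near the navel, as (O1) provides. We extend it to a neighbourhood of $\mathcal O$.

Where $H=0$ we have $dH\wedge dt\neq0$. Otherwise $T\mathcal O$ would be an $(n+1)$-dimensional isotropic subspace of the contact hyperplane. So the two functions $H$ differ by a smooth nowhere-zero factor. After rescaling one contact form, they are equal and the contactomorphism near the navel is strict.

In either symplectization, consider $\Sigma=\mathbb R_+\times(\mathcal O\setminus\text{navel})$. The symplectic form $\omega=d(s\alpha)$ restricts to $d(sH)\wedge dt$, which has constant rank $2$. Its kernel $L$ has rank $n$. Choose a complement $F$ to $L$ in $T\Sigma$ and, in each symplectization, a Lagrangian complement to $L$ in $F^\omega$. These choices are contractible, so they can be made $\mathbb R_+$-invariant and compatible near the navel. They identify both ambient tangent bundles along $\Sigma$ symplectically with $F\oplus L\oplus L^*$.

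Using tubular neighbourhoods, realize this identification by an $\mathbb R_+$-equivariant diffeomorphism that is the given one near the navel. Pulling back gives two contact forms near $\mathcal O$. They coincide near the navel, and they agree, together with their differentials, at every point of $\mathcal O$. Their linear interpolation is therefore contact near $\mathcal O$, and its Gray vector field vanishes on $\mathcal O$ and near the navel. Its flow gives the required contactomorphism.
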